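# The traveling salesman problem in solid grid graphs is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Umans and Lenhart showed in 1997 that Hamiltonicity of grid graphs without holes can be decided in polynomial time. The complexity of finding a shortest tour in these graphs is Problem 54 of The Open Problems Project. We prove that the decision problem is NP-complete. The same construction shows that Longest Cycle and Longest Path are NP-complete in solid grid graphs, and that milling a simple polygon with axis-parallel moves is NP-hard.

## 1. Introduction

For a finite set $V\subset\mathbb Z^2$, the *grid graph* $G(V)$ joins the points of $V$ at distance 1. It is *solid* if both $V$ and $\mathbb Z^2\setminus V$ are connected under this adjacency. Every bounded face is then a unit square. A *tour* of a graph is a closed walk that visits every vertex.

### Previous results

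Hamiltonicity of general grid graphs is NP-complete (Itai, Papadimitriou and Szwarcfiter [10]). Arkin et al. [2] classified many subclasses. Demaine and Rudoy introduced Tree-Residue Vertex-Breaking as a tool for such hardness proofs [6] and settled further subclasses [7]. These reductions draw a planar graph in the grid, and its faces become holes. For Hamiltonicity the holes are essential, since Umans and Lenhart [13] gave a polynomial algorithm for solid grid graphs.

For shortest tours in solid grid graphs, approximation algorithms are known. These include the 6/5-approximation of Arkin, Fekete and Mitchell [1] and the approximation scheme for planar graphs of Grigni, Koutsoupias and Papadimitriou [8]. The exact complexity is Problem 54 of The Open Problems Project [5], and is also recorded as open in [9] and [4].

Longest Cycle in solid grid graphs is stated as open in [3], which gives a 2/3-approximation. Milling was known to be NP-hard for polygons with holes [1].

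### New results

**Theorem 1.** *Given a solid grid graph $G$ and an integer $L$, it is NP-complete to decide each of the following:*

1. *whether $G$ has a tour of length at most $L$;*
2. *whether $G$ has a cycle with at least $L$ vertices;*
3. *whether $G$ has a path with at least $L$ vertices.*

**Theorem 2.** *The following problems are NP-hard.*

1. *Find a shortest traveling salesman tour of the vertices of a solid grid graph in the $\ell_1$ metric of the plane, or in the Euclidean metric.*
2. *Given a simple orthogonal polygon, find a shortest closed axis-parallel path along which a unit square cutter sweeps the polygon without leaving it.*
3. *For any fixed $0<\delta<1$, find a tour of an $N$-vertex solid grid graph of length at most $\mathrm{OPT}+N^{1-\delta}$.*

The only external result used is the NP-completeness of Independent Set [12].

### Idea of the proof

Our graph is made of vertical *tubes*, each of which carries a closed loop. A tour must join these loops across every *gap* between neighboring tubes. A checkerboard count makes short tours very rigid. Apart from the effect of one 75-vertex gadget, each horizontal *bar* of height two can make at most one join, anywhere along its length.

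Information therefore travels horizontally along bars and vertically along gaps. A second count shows that a bar carrying a signal cannot afford to make its join at a gap that it merely passes. So the two kinds of signal cross without interacting, and no holes are needed to keep them apart.

Section 2 gives a convenient NP-hard problem. Section 3 encodes it by bars and gaps. Sections 4–6 realize the encoding in the grid, and Section 7 deduces the theorems.

Viewing a cycle as loops joined along a tree is in the spirit of [6]. Our bars are related to the alternating strips of [13]. In Section 2 we cross all-or-nothing flows by giving them different weights, as Jansen et al. do in [11].

## 2. Queue networks

A *queue network* consists of linearly ordered *gates* $g$, with integer demands $D_g\ge0$, and *wires* $1,\dots,m$. Wire $j$ has a weight $w_j\in\{2,3\}$ and two end gates $\mathrm{tail}(j)<\mathrm{head}(j)$. We require that

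- every gate is an end of some wire;
- $\mathrm{tail}$ and $\mathrm{head}$ are nondecreasing functions of $j$;
- $\mathrm{tail}(j+1)\le\mathrm{head}(j)$ for $j<m$;
- $\sum_g D_g=\sum_j w_j$.

A *solution* awards each wire to one of its two end gates so that every gate $g$ receives total weight $D_g$.

**Lemma 3.** *It is NP-hard to decide whether a queue network has a solution.*

*Proof.* Let $H$ be a graph with $\nu$ vertices, and let $1\le k\le\nu$. We build a network that has a solution exactly when $H$ has an independent set of size $k$.

Give wire $j$ the *bit* $z_j=1$ if it is awarded to its head, and $z_j=0$ otherwise. The demand of each gate other than the first and last will be the total weight of its outgoing wires. Its condition then reads
$$\sum_{j\text{ incoming}}w_jz_j=\sum_{j\text{ outgoing}}w_jz_j .$$

We maintain an ordered list of the wires that have no head yet. The first gate has $2\nu$ outgoing wires of weight 3 and demand $6\nu-6k$. So exactly $2k$ of these wires have bit 1. Each vertex of $H$ owns a consecutive pair of them.

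A *step* replaces a consecutive block of the list by a new nonempty block. To perform it, go through the list from left to right. Create one gate for the block, whose outgoing wires form the new block. For each wire outside the block, create a gate that copies it to a new wire of the same weight. Writing blocks by their weights, we combine steps into three operations.

- **Check a pair.** Apply $(3,3)\to(2,2,2)\to(3,3)$. For bits, the equation $3(a+b)=2(c+d+e)$ holds exactly when all five are equal. So the two bits of the pair must agree, and they are preserved.
- **Exchange two adjacent checked pairs.** The step $(2,3)\to(3,2)$ exchanges two wires together with their bits, because $2a+3b$ determines $a$ and $b$. Convert the left pair to $(2,2,2)$, move it past the right pair with six such steps, and convert it back.
- **Test two adjacent checked pairs.** Apply $(3,3)\to(3)\to(3,3)$ to the two inner wires, then check both pairs. This is feasible exactly when the pairs do not both have bit 1. The outer wires ensure that both bits are preserved.

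First check every pair. Then, for each edge of $H$, make the pairs of its endpoints adjacent by exchanges and test them. Finally, let all remaining wires enter a last gate of demand $6k$. The resulting network has polynomial size and is solvable exactly when $H$ has an independent set of size $k$.

Number the gates and wires in order of creation. Tails and heads are then nondecreasing, and the demands sum to the total weight. If wires $j$ and $j+1$ belong to the same list, then $\mathrm{tail}(j+1)$ was created before $\mathrm{head}(j)$. Otherwise $\mathrm{tail}(j+1)$ is the first gate of the step that created $\mathrm{head}(j)$. In both cases $\mathrm{tail}(j+1)\le \mathrm{head}(j)$. ∎

Fix a queue network for the rest of the construction.

## 3. The board

A *site* is a pair $(i,r)$ of integers, its *position* and its *level*. A *bar* is the set of sites at one level whose positions lie in an interval, called its *span*. The *board* will be a collection of disjoint bars, each either *live* or *dead*.

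### 3.1 Horizontal layout

For each gate $g$ in order, lay the following closed intervals, with integer endpoints, end to end along the position axis:

1. for each outgoing wire $j$, in increasing order, a *start module* of length 7, written $[s_j-1,s_j+6]$;
2. an interval of length 1, then the *shared interval* of length $D_g$, then another interval of length 1;
3. for each incoming wire $j$, in increasing order, an *end module* of length 7, written $[e_j-6,e_j+1]$.

This defines increasing sequences $(s_j)$ and $(e_j)$. The start modules of wires $j$ and $j+1$ both precede the end module of wire $j$.

Put $I=[s_1+1,e_m-1]$, and let $I_g$ be the part of $I$ covered by the intervals of $g$. The *lower span* of $g$ runs from the left end of $I_g$ to the right end of its shared interval. The *upper span* runs from the left end of the shared interval to the right end of $I_g$. The intervals of length 1 ensure that lower spans of different gates are disjoint, and likewise upper spans.

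A unit interval $[i,i+1]\subseteq I$ is *free* if it lies in one of
$$F_j=[s_j+1,\;s_j+5-w_j],\qquad F'_j=[e_j-5+w_j,\;e_j-1].$$
Otherwise it is *ordinary*. Both $F_j$ and $F'_j$ have length $4-w_j$.

Let $P_g$ and $Q_g$ be the numbers of ordinary unit intervals of $I_g$ to the left and to the right of the shared interval. Both are positive.

### 3.2 The bars

**Wire bars.** For each $j$, place a live bar at level $3j$ with span $[s_j,e_j]$.

**Dead bars.** For each $j<m$, place dead bars at levels $3j+1$ and $3j+2$, both with span $[s_{j+1}+1,e_j-1]$.

For $i\in I$ put
$$\mathrm{lo}(i)=\min\{j:i<e_j\},\qquad \mathrm{hi}(i)=\max\{j:s_j<i\}.$$
Then $\mathrm{lo}(i)\le\mathrm{hi}(i)$, because $s_{j+1}<e_j$. Apart from end sites of wire bars, the sites placed so far at position $i$ fill exactly the levels from $3\,\mathrm{lo}(i)$ to $3\,\mathrm{hi}(i)$. The function lo is constant on each lower span, and hi is constant on each upper span.

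**Counters.** For each gate $g$, stack $P_g$ live bars on its lower span, at the levels immediately below $3\,\mathrm{lo}$. Stack $Q_g$ live bars on its upper span, at the levels immediately above $3\,\mathrm{hi}$. These are the *lower* and *upper counters* of $g$.

**Pads.** For each $j$, stack $4-w_j$ live bars with span $F_j$ immediately below the lower counter of $\mathrm{tail}(j)$. Stack $4-w_j$ live bars with span $F'_j$ immediately above the upper counter of $\mathrm{head}(j)$.

Here is a start module with $j>1$, $s=s_j$ and $w_j=3$. The switch is defined below. An end module looks the same after rotation by 180°.

```
position    s-1  s  s+1 s+2 s+3 s+4 s+5 s+6
                 [------ switch -----]
level 3j         o===o===o===o===o===o===o    wire j
      3j-1           o---o---o---o---o---o    dead
      3j-2           o---o---o---o---o---o    dead
      3j-3   o===o===o===o===o===o===o===o    wire j-1
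             :   :   :   :   :   :   :   :    older wires, dead bars
             o===o===o===o===o===o===o===o    lower counter (P_g bars)
                     o===o                    pad
```

A *tube* is a maximal set of sites of the board that have the same position and consecutive levels. There is one *main tube* at each position of $I$. In addition, each end site of a wire bar is a tube by itself, called a *stub*. A stub and a main tube at the same position are separated by two empty levels.

A *gap* is a pair of tubes that contain consecutive sites of some bar. We say that this bar *crosses* the gap. The tubes and gaps are the vertices and edges of a tree $T$: the main tubes form a path, and each stub is a leaf.

Gaps between main tubes correspond to the unit intervals of $I$, and are called free or ordinary accordingly. The remaining gaps are *stub gaps*. A stub gap is crossed only by its own wire bar.

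### 3.3 Switches and plans

Each wire $j$ has two *switches*, and each switch is associated with six tubes $\tau_0,\dots,\tau_5$.

- For the *start switch*, $\tau_t$ is the tube containing $(s_j+t,3j)$. This is the top site of $\tau_t$. The switch belongs to gate $\mathrm{tail}(j)$.
- For the *end switch*, $\tau_t$ is the tube containing $(e_j-t,3j)$. This is the bottom site of $\tau_t$. The switch belongs to gate $\mathrm{head}(j)$.

In both cases $\tau_0\tau_1$ is a stub gap and $\tau_1\tau_2$ is free. Exactly $w_j$ of the gaps $\tau_2\tau_3,\tau_3\tau_4,\tau_4\tau_5$ are ordinary.

A *plan* makes the following choices.

- Each live bar *serves* at most one of the gaps that it crosses.
- Each switch is either *near* or *far*. A near switch serves $\tau_0\tau_1$. A far switch serves $\tau_2\tau_3$, $\tau_3\tau_4$ and $\tau_4\tau_5$.

A plan is *exact* if every gap is served exactly once. It is *sufficient* if every gap that is not free is served at least once.

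**Lemma 4.** *If the network has a solution, the board has an exact plan. If the board has a sufficient plan, the network has a solution.*

*Proof.* Take a solution. For each wire, make its switch at the gate that receives it far, and make its other switch near. Let the wire bar serve the stub gap of the far switch. Every stub gap is now served once.

Suppose that gate $g$ receives weight $u$ from outgoing wires and $v$ from incoming wires, so that $u+v=D_g$. Its start switches serve $u$ of the $P_g$ ordinary gaps to the left of the shared interval. Let the lower counter serve the other $P_g-u$, together with $u$ gaps of the shared interval. In the same way, the upper counter serves the remaining $Q_g-v$ ordinary gaps on the right and the other $v$ shared gaps. Use pad bars for the free gaps that are still unserved. This plan is exact.

Conversely, take a sufficient plan. Give the stub gaps of wire $j$ value $w_j$, ordinary gaps value 1, and free gaps value 0. The total value of all gaps is
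$$2\sum_jw_j+\sum_g(P_g+D_g+Q_g)=3\sum_jw_j+\sum_g(P_g+Q_g).$$
The bar of wire $j$ and its two switches each serve value at most $w_j$. A counter bar serves value at most 1, and a pad bar serves value 0.

These upper bounds add up to exactly the total value. So all of them are attained, and no gap of positive value is served twice. Since $w_j>1$, each wire bar must serve one of its own two stub gaps. The switch at that end is then far, and the switch at the other end is near.

Award each wire to the gate of its far switch. The $P_g+D_g+Q_g$ ordinary gaps in $I_g$ are served only by the $P_g+Q_g$ counter bars of $g$ and by the far switches of $g$. Hence $g$ receives weight at least $D_g$. Since $\sum D_g=\sum w_j$, equality holds at every gate. ∎

## 4. The grid graph

In describing point sets, intervals denote sets of integers. Let $V$ be the union of the following disjoint pieces.

**Bars.** A bar at level $r$ with span $[a,b]$ becomes the ladder $[4a,4b+2]\times\{2r,2r+1\}$. It consists of a *block* $[4i,4i+2]\times\{2r,2r+1\}$ for each site $(i,r)$, and a *connector* $\{4i+3\}\times\{2r,2r+1\}$ between consecutive blocks.

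A dead bar is lengthened by one *extra pair* of points. The pair is at $x=4a-1$ if $r\equiv1\pmod 3$, and at $x=4b+3$ if $r\equiv2\pmod 3$.

**Switches.** Let $\Gamma$ be the following set of 75 points.

| row | values of $x$ |
|---|---|
| $y=3$ | $[3,5]\cup[9,11]\cup[13,15]\cup[17,19]$ |
| $y=2$ | $[2,20]$ |
| $y=1$ | $[1,21]$ |
| $y=0$ | $[0,22]$ |

The start switch of wire $j$ is the image of $\Gamma$ under $(x,y)\mapsto(4s_j+x,\;6j+2+y)$. The end switch is its image under $(x,y)\mapsto(4e_j+2-x,\;6j-1-y)$. We call the coordinates of $\Gamma$ *local*. Locally, the tube $\tau_t$ ends immediately below $[4t,4t+2]\times\{0\}$.

**Caps.** Consider a tube at position $i$. At each of its two ends that is not covered by a switch, add the three points with $x\in[4i,4i+2]$ in the next row beyond that end.

Put $n=|V|$. The board has $O(m)$ positions and $O(m)$ levels, so $n=O(m^2)$ and $V$ can be built in polynomial time.

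The *body* is the union of the bars and caps. A *seam edge* is a vertical lattice edge between rows $2r+1$ and $2r+2$, for some $r$. A *port* is a seam edge of $G(V)$ with even $x$. We record three consequences of the layout.

**(A)** Every body point with even $x$ lies on exactly one port. This is because every block has a block, a cap or a switch immediately above it and immediately below it. A switch meets twelve ports, locally at $x=0,2,\dots,22$.

**(B)** The local box $[-1,23]\times[0,4]$ of a switch meets $V$ only in that switch. This is because the wire bar is the outermost bar at the six positions of the switch. The $x$-range of the box lies strictly inside that of the module, so these ranges are disjoint for different switches.

**(C)** No horizontal edge joins two different bars, since an extra pair faces an empty site between a stub and a main tube. The middle point of a cap has no neighbor in $V$ on the side away from its tube, since tubes at the same position are separated by two empty levels.

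**Lemma 5.** *$G(V)$ is solid.*

*Proof.* The set $V$ is connected because $T$ is connected. For the complement, it suffices to connect every missing point to the outside of a bounding box of $V$.

Call a vertical line *exceptional* if $x\in[4s_j,4s_j+3]$ for some $j>1$, or $x\in[4e_j-1,4e_j+2]$ for some $j<m$. We claim that every other vertical line meets $V$ in an interval, possibly empty.

If such a line passes through blocks, it meets a single tube, extended at each end by a cap or by a column of $\Gamma$. Otherwise it has the form $x=4i+3$. It then meets the bars whose spans contain $[i,i+1]$, possibly extended by a column of $\Gamma$. For $i=s_1$ or $i+1=e_m$ there is only one such bar. In the remaining nonempty cases, these bars are the wire bars $\mathrm{lo}(i+1),\dots,\mathrm{hi}(i)$, the dead bars between them, and the adjoining counters and pads. Their levels are consecutive. This proves the claim, so missing points on these lines escape vertically.

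The exceptional lines at $s=s_j$ are shown below. Here `c` is a cap point, `e` is a point of an extra pair, and `.` is a missing point. The leftmost column is $x=4s-1$.

```
y = 6j      . o o o o o o o     wire j
    6j-1    . c c c . o o o     dead
    6j-2    . . . . . o o o     dead
    6j-3    . . . . e o o o     dead
    6j-4    . c c c e o o o     dead
    6j-5    o o o o o o o o     wire j-1
```

On the four exceptional lines, the only missing points that cannot escape vertically are the eight shown. They are connected to the missing point $(4s-1,6j-2)$, whose line is not exceptional. The picture at $e_j$ is the same after rotation by 180°. ∎

## 5. An exact plan gives a long cycle

**Lemma 6.** *If the board has an exact plan, then $G(V)$ has a cycle that contains every port and misses exactly one point of each switch and no other point. This cycle has $n-2m$ vertices.*

*Proof.* Use all ports, and join them by disjoint paths inside the pieces as follows.

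*Caps.* Use the three-point path.

*Bars.* Partition the $x$-range of the bar into consecutive groups of three kinds.

- A *single* is one even $x$. Cover it by its vertical edge.
- A *double* is two consecutive values of $x$. Cover it by its two horizontal edges and the vertical edge at the odd value.
- A *triple* is $\{4i+2,4i+3,4i+4\}$. Cover it by two horizontal paths.

For a dead bar, use only doubles. For a live bar that serves nothing, use a single followed by doubles. For a live bar that serves the gap between its sites at positions $i$ and $i+1$, use the triple there and doubles on both sides.

Singles and doubles join a lower port to the upper port with the same $x$. A triple joins its two lower ports to each other and its two upper ports to each other.

*Switches.* Use the following paths, where `*` marks the missed point.

Near:
```
y=3        o-o-o       o-o-o   o-o-o   o-o-o
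           |   |       |   |   |   |   |   |
y=2      o-o o-o o-o-o o-o o-o o-o o-o o-o o-o
         |   |   |   |   |   |   |   |   |   |
y=1    o-o * o-o o-o o-o o-o o-o o-o o-o o-o o-o
       |       |   |   |   |   |   |   |   |   |
y=0  o-o o-o-o o-o o-o o-o o-o o-o o-o o-o o-o o-o
     |   |   |   |   |   |   |   |   |   |   |   |
x =  0   2   4   6   8   10  12  14  16  18  20  22
```
This pairs the ports as $\{0,6\},\{2,4\},\{8,10\},\{12,14\},\{16,18\},\{20,22\}$.

Far:
```
y=3        o-o-o       o-o-o   o-o-o   o-o-o
           |   |       |   |   |   |   |   |
y=2      o-o o-o o-o-o o-o o-o-o o-o o-o * o-o
         |   |   |   |   |       |   |       |
y=1    o-o o-o o-o o-o o-o o-o-o o-o-o o-o-o o-o
       |   |   |   |   |   |   |       |   |   |
y=0  o-o o-o o-o o-o o-o o-o o-o o-o-o o-o o-o o-o
     |   |   |   |   |   |   |   |   |   |   |   |
x =  0   2   4   6   8   10  12  14  16  18  20  22
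```
This pairs the ports as $\{0,2\},\{4,6\},\{8,22\},\{10,12\},\{14,16\},\{18,20\}$.

The ports and paths form disjoint cycles covering the required points. The number of cycles depends only on how the paths pair the ports.

Consider the reference pairing in which every block pairs each lower port with the port above it, and the two ports at each end of each tube are paired together. It has one cycle for each tube.

Our pairing arises from the reference pairing by one *exchange* for each served gap. An exchange replaces pairs $\{p,p'\},\{q,q'\}$, one from each side of the gap, by $\{p,q\},\{p',q'\}$. This is clear for a triple and for a near switch. For a far switch, three successive exchanges create $\{10,12\},\{8,14\}$, then $\{14,16\},\{8,18\}$, and then $\{18,20\},\{8,22\}$.

Perform the exchanges one at a time. Inductively, the cycles correspond to the components of the forest of gaps processed so far. Indeed, since $T$ is a tree, the next gap joins two different components, and its exchange merges their two cycles. Every gap is processed exactly once, so a single cycle remains. ∎

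## 6. A short walk gives a sufficient plan

We allow the walk to leave $V$. This will be needed for Theorem 2.

**Lemma 7.** *If a closed walk in $\mathbb Z^2$ of length at most $n+2m$ visits every point of $V$, then the board has a sufficient plan.*

*Proof.* Let $\mu(f)$ be the number of traversals of a lattice edge $f$, and call $f$ *used* if $\mu(f)>0$. Degrees are counted with these multiplicities, so the degree of a point is twice its number of visits.

Define the *excess* $\varepsilon(v)\ge0$ to be the number of visits to $v$, minus 1 if $v\in V$. The total excess is at most $2m$. We extend $\deg$, $\varepsilon$ and $\mu$ to sets by summation.

For adjacent $p,q\in V$, the walk must enter and leave $\{p,q\}$. Thus $\deg p+\deg q\ge2\mu(pq)+2$, or
$$\mu(pq)\le1+\varepsilon(p)+\varepsilon(q).\tag{1}$$

**Step 1: all excess lies at the switches.** Work in the local coordinates of one switch, and define three sets.

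- $W$ consists of the 41 points of $\Gamma$ with $x+y$ even.
- $B$ consists of all lattice neighbors of $W$ with $y\ge0$. It contains the other 34 points of $\Gamma$ and, by (B), no other point of $V$.
- $A$ consists of the twelve points $(0,-1),(2,-1),\dots,(22,-1)$.

Every edge at $W$ either ends in $B$ or is one of the twelve ports. By (1),
$$82+2\varepsilon(W)=\deg W\le\deg B+\mu(\text{ports})\le\bigl(68+2\varepsilon(B)\bigr)+\bigl(12+\varepsilon(W)+\varepsilon(A)\bigr).\tag{2}$$
Hence $2\varepsilon(B)+\varepsilon(A)\ge2+\varepsilon(W)$. So $W\cup B\cup A$ has excess at least 1, and equality requires $\varepsilon(B)=1$.

By (B), these sets are disjoint for the $2m$ switches. Therefore each switch has exactly one point $d\in B$ of excess 1, and every other lattice point has excess 0. Both inequalities in (2) are then equalities. It follows that

- each port of a switch is used exactly once;
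- every used edge at $B$ has its other end in $W$.

In particular, the only used edges that leave the body are the ports of the switches. Every body point has degree 2, and by (1) every edge inside the body is used at most once.

**Step 2: the used seam edges in the body are exactly the ports.** Let $\pi(f)=1$ if $f$ is a port, and $\pi(f)=0$ otherwise. For a body point $v=(x,y)$, in global coordinates, put
$$\chi(v)=(-1)^{x+y},\qquad \rho(v)=\sum_{f\ni v}\bigl(\mu(f)-\pi(f)\bigr).$$
By (A), $\rho(v)=1$ for even $x$ and $\rho(v)=2$ for odd $x$. The sum of $\chi\rho$ over a bar is zero, because its two rows cancel. The sum over a cap is $\pm(1-2+1)=0$.

Fix $r$, and sum $\chi\rho$ over all body points with $y\le2r+1$. This set is a union of bars and caps, so the sum is zero. Now evaluate the same sum edge by edge. An edge with both ends in the set contributes zero. By Step 1, so does an edge that leaves the body. Only the body edges between rows $2r+1$ and $2r+2$ remain, and they give
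$$0=\sum_{f\text{ at even }x}\bigl(1-\mu(f)\bigr)+\sum_{f\text{ at odd }x}\mu(f).$$
Every term is nonnegative, so every term is zero. This proves the claim.

By (C), the middle point of a cap must now use both of its horizontal edges. These edges and the ports saturate the ends of the cap. So the only used edges that leave a cap or a bar are ports.

**Step 3: the choices of the bars.** Inside a bar, the used edges give degree 1 to points with even $x$ and degree 2 to points with odd $x$. By induction from the left end, the two horizontal edges between $x$ and $x+1$ are either both used or both unused.

Call an odd $x$ a *passage* if the vertical edge of the bar at $x$ is unused. At a passage, all four incident horizontal edges are used. At any other odd $x$, the two points are attached horizontally to one side only.

Let the bar have $n_0$ even and $n_1$ odd values of $x$, and count the used horizontal edges in its lower row. Counting at their even ends gives at most $n_0$. Counting at their odd ends gives $n_1$ plus the number of passages. So there are at most $n_0-n_1$ passages. This bound is 1 for a live bar and 0 for a dead bar.

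If a bar has a passage at a connector, let it serve the corresponding gap. Otherwise let it serve nothing.

**Step 4: the choices of the switches.** Return to local coordinates. Define the zones
$$Z_0=\Gamma\cap\{x-y\le3\},\qquad Z_t=\Gamma\cap\{4t-1\le x+y\le4t+2\}\quad(t=3,4,5).$$
These four zones are disjoint. Each has eight points of $W$ and seven points of $B$, and $Z_t$ meets exactly the two ports leading to $\tau_t$. Let $Z_1$ be the rest of $\Gamma$, together with $d$ if $d\notin\Gamma$. It meets the ports leading to $\tau_1$ and $\tau_2$.

Let $K$ be one of the half-planes
$$K_0=\{x-y\le3\},\qquad K_t=\{x+y\ge4t-1\}\quad(t=3,4,5).$$
We claim that if $d\notin K$, then the only used edges leaving $\Gamma\cap K$ are ports.

The set $\Gamma\cap K$ is a union of $c$ of the four zones above, for some $c$. By parity, every neighbor of a point of $W\cap K$ lies in $K$. The set $W\cap K$ has degree $16c$, of which the ports account for $2c$. The other $14c$ traversals end in $B\cap K$. Since $d\notin K$, that set has degree exactly $14c$, all of it at points of $\Gamma$. These traversals exhaust its degree, which proves the claim.

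Every point of $B$ has $y\le4$. The only point of $K_0\cap K_3$ with $y\le 4$ is $(7,4)$, and it is not in $B$ because $(7,3)\notin\Gamma$. Thus $d\notin K_0\cap K_3$, and there are two cases.

- If $d\notin K_0$, the walk leaves $Z_0$ only through its ports. Declare the switch far.
- If $d\in K_0$, then $d$ lies in none of $K_3,K_4,K_5$. The walk leaves each of $Z_3,Z_4,Z_5$ only through its ports. Declare the switch near.

**Step 5: the plan is sufficient.** Let $T'$ be the spanning subgraph of $T$ formed by the served gaps and the free gaps. Label every visited point by a tube, as follows.

- A point of a block or a cap is labeled by its own tube.
- A point of a connector or an extra pair is labeled by the tube of a block to which it is attached by a used edge. At a passage, choose the left block.
- A point of a zone $Z_t$ is labeled by $\tau_t$.

The labels of the two ends of any used edge lie in the same component of $T'$. For edges in the body, this follows from Steps 2 and 3. For the ports of a switch, it holds because $\tau_1\tau_2$ is free. Within a far switch, no used edge joins $Z_0$ to another zone, and $\tau_1,\dots,\tau_5$ are connected in $T'$. Within a near switch, a used edge between different zones must join $Z_0$ to $Z_1$, and $\tau_0\tau_1$ is served.

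The walk is connected and every tube occurs as a label, so $T'$ is connected. Since $T$ is a tree, $T'=T$. Hence every gap that is not free is served. ∎

## 7. Proofs of the theorems

**Proposition 8.** *The following are equivalent.*

- *(a) The queue network has a solution.*
- *(b) $G(V)$ has a cycle with at least $n-2m$ vertices.*
- *(c) $G(V)$ has a tour of length at most $n+2m$.*
- *(d) Some closed walk in $\mathbb Z^2$ of length at most $n+2m$ visits all of $V$.*

*Proof.* Lemmas 4 and 6 give (a)⇒(b). Given a cycle with $c\ge n-2m$ vertices, attach the other vertices to it by a forest with $n-c$ edges, and traverse each forest edge twice. This gives a tour of length $2n-c\le n+2m$, so (b)⇒(c). The implication (c)⇒(d) is immediate. Lemmas 7 and 4 give (d)⇒(a). ∎

### Proof of Theorem 1

All three problems are in NP. Parts 1 and 2 follow from Lemma 3, Lemma 5 and Proposition 8.

For part 3, let $p=(4s_1,5)$ and $p'=(4s_1,6)$. The edge $pp'$ is a port in the leftmost column of $V$, so it lies on the cycle of Lemma 6. Attach a straight path of $n$ new points going down from $p$, and another going left from $p'$.

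There is no main tube at position $s_1$, so both are pendant paths. The nonexceptional vertical lines still meet the point set in intervals, so the proof of Lemma 5 shows that the new graph is solid.

If the network is solvable, delete $pp'$ from the cycle and add the two pendant paths. This gives a path with $3n-2m$ vertices.

Conversely, $3n-2m>2n$, so a path with at least $3n-2m$ vertices meets both pendant paths. Its part in $V$ runs from $p$ to $p'$ and has at least $n-2m$ vertices. Adding $pp'$ gives (b). ∎

### Proof of Theorem 2

*Part 1.* A tour of $\ell_1$ length at most $n+2m$ exists exactly when (d) holds. This proves the $\ell_1$ case.

For the Euclidean metric, suppose first that the network is solvable, and take the cycle of Lemma 6. In a near switch, insert the missed point $(3,1)$ between $(2,0)$ and $(3,0)$. In a far switch, insert $(18,2)$ between $(17,1)$ and $(18,1)$. Each insertion adds $\sqrt2$, so the resulting tour has length $n+2m(\sqrt2-1)$.

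For the converse, every nonzero integer vector $u$ satisfies
$$\|u\|_2-1\ge(\sqrt2-1)(\|u\|_1-1).$$
This is clear when $\|u\|_1=1$, and follows from $\|u\|_2\ge\|u\|_1/\sqrt2$ when $\|u\|_1\ge2$. If the network is unsolvable, every tour has $\ell_1$ length at least $n+2m+1$. Summing the inequality over its $n$ steps gives Euclidean length at least $n+(2m+1)(\sqrt2-1)$. The two cases are separated by a constant, so a rational threshold distinguishes them.

*Part 2.* Let $\Pi$ be the union of the closed unit squares centered at the points of $V$. It is a simple polygon, since $V$ and its complement are both connected. Every tour of $G(V)$ is a milling path for $\Pi$.

Conversely, let $\gamma$ be a closed axis-parallel milling path of length $\ell$. Choose $\theta$ uniformly in $(-\tfrac12,\tfrac12)^2$, and tile the plane by unit squares centered at the points of $\mathbb Z^2+\theta$. Almost surely, no corner of $\gamma$ lies on a tile boundary. The sequence of tiles visited by $\gamma$ is then a closed lattice walk. A segment of length $\lambda$ crosses $\lambda$ tile boundaries in expectation, so this walk has expected length $\ell$.

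For each $v\in V$, the cutter covers the point $v+\theta$, so $\gamma$ meets the tile centered there. Hence some closed lattice walk of length at most $\ell$ visits all of $V$. By Proposition 8, a milling path of length at most $n+2m$ exists exactly when the network is solvable.

*Part 3.* Place $R=(n+1)^{\lceil1/\delta\rceil}$ translates of $V$ from left to right. Position them so that a rightmost point of each and a leftmost point of the next lie on a horizontal line at distance 2, and add the midpoint. The proof of Lemma 5 shows that the result is solid. It has $N<R(n+1)$ vertices, so $N^{1-\delta}<R$.

The new edges are bridges. The optimal tour length is therefore $R\cdot\mathrm{OPT}(G(V))+4(R-1)$. This is at most $R(n+2m)+4(R-1)$ if the network is solvable, and exceeds that bound by at least $R$ otherwise. An additive error of $N^{1-\delta}$ thus distinguishes the two cases. ∎

## References

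1. E. M. Arkin, S. P. Fekete and J. S. B. Mitchell. Approximation algorithms for lawn mowing and milling. *Computational Geometry* 17 (2000), 25–50.
2. E. M. Arkin, S. P. Fekete, K. Islam, H. Meijer, J. S. B. Mitchell, Y. Núñez-Rodríguez, V. Polishchuk, D. Rappaport and H. Xiao. Not being (super)thin or solid is hard: a study of grid Hamiltonicity. *Computational Geometry* 42 (2009), 582–605.
3. A. Asgharian Sardroud and A. Bagheri. An approximation algorithm for the longest cycle problem in solid grid graphs. arXiv:1502.07085, 2015.
4. M. Brock, M. Brückmann, E. Langetepe and R. Wude. Simple grid polygon online exploration revisited. arXiv:2407.17208, 2024.
5. E. D. Demaine, J. S. B. Mitchell and J. O'Rourke (eds.). *The Open Problems Project*, Problem 54: Traveling Salesman Problem in Solid Grid Graphs.
6. E. D. Demaine and M. Rudoy. Tree-Residue Vertex-Breaking: a new tool for proving hardness. arXiv:1706.07900, 2017.
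7. E. D. Demaine and M. Rudoy. Hamiltonicity is hard in thin or polygonal grid graphs, but easy in thin polygonal grid graphs. arXiv:1706.10046, 2017.
8. M. Grigni, E. Koutsoupias and C. H. Papadimitriou. An approximation scheme for planar graph TSP. *Proc. FOCS*, 1995.
9. C. Icking, T. Kamphans, R. Klein and E. Langetepe. Exploring grid polygons online. arXiv:1012.5240, 2010.
10. A. Itai, C. H. Papadimitriou and J. L. Szwarcfiter. Hamilton paths in grid graphs. *SIAM Journal on Computing* 11 (1982), 676–686.
11. B. M. P. Jansen, L. Khazaliya, P. Kindermann, G. Liotta, F. Montecchiani and K. Simonov. Upward and orthogonal planarity are W[1]-hard parameterized by treewidth. arXiv:2309.01264, 2023.
12. R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972, 85–103.
13. C. Umans and W. Lenhart. Hamiltonian cycles in solid grid graphs. *Proc. FOCS*, 1997.
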